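\documentclass[11pt,a4paper]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem*{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\cd}[1]{[\mathtt{#1}]}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Speyer's counterexample to James's conjecture, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Speyer showed by computer that James's conjecture fails for the Hecke algebra $\mathcal H_{24}$ at a primitive fourth root of unity: a graded decomposition number equal to $3v^2$ in characteristic $0$ becomes $3v^2+1$ in characteristic $7$.
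We prove both values without a computer and without a Gram matrix.
The extra composition factor appears because a weight space of an induced module is the natural permutation module for $\mathfrak S_{14}$, and $7$ divides $14$.
\end{abstract}

\section{Introduction}

The decomposition numbers of the Hecke algebra $\mathcal H_n$ of the symmetric group are known in characteristic $0$, by work of Lascoux--Leclerc--Thibon~\cite{LLT} and Ariki~\cite{Ariki}.
James~\cite{James} conjectured that they remain the same in characteristic $p$ when $n<ep$, where $e$ is the quantum characteristic.
Williamson~\cite{Williamson} disproved this, with counterexamples of rank greater than a million.
Speyer then found the following counterexample, of rank $24$.

\begin{mainthm}[Speyer \cite{Speyer}]
For $e=4$, $\lambda=(5,4,3^2,2,1^7)$ and $\mu=(1^{24})$, we have
\[
d_{\lambda,\mu}(v)=\begin{cases}3v^2&\text{in characteristic }0,\\ 3v^2+1&\text{in characteristic }7.\end{cases}
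\]
\end{mainthm}

The proof in \cite{Speyer} is a computation in GAP.
A $19\times19$ Gram matrix, independently verified by Mathas, shows that a simple module becomes smaller in characteristic $7$.
The exact value comes from a further machine computation of the graded decomposition numbers of the block.

Here we give a proof that can be checked on paper.
A truncated run of the LLT algorithm, recorded in Section~\ref{ss:zero}, gives $3v^2$.
Together with the Jantzen sum formula, it leaves just one relevant entry of the adjustment matrix unknown.
We find that entry by replacing the Specht module with a module induced from five one-dimensional modules.
The relevant weight space then has a basis of $\binom53+\binom43=14$ shuffles, and the algebra realises every permutation of this basis.
In characteristic $7$ the sum of the basis vectors lies in the sum-zero hyperplane, and this produces the extra composition factor.

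Several ideas come from earlier work.
The choice of weight is Speyer's.
Our operators that move four consecutive letters are modelled on the brick intertwiners of Kleshchev--Mathas--Ram~\cite{KMR}, and we deform induced modules by spectral parameters as in \cite{KKK}.
Restriction and the sum formula are used to control adjustment matrices in \cite{Fayers,Low}.
Goertzen--Lacabanne--Tubbenhauer--Vaz~\cite{GLTV} also obtain torsion primes from a count, for counterexamples of much larger rank.
We do not reprove the minimality assertions of \cite{Speyer}, which are separate from the theorem.

\section{Background}

Throughout, $e=4$ and residues lie in $\ZZ/4\ZZ$.
By \cite{BK1} we may work with KLR algebras, and we take the ground field $\FF$ to be $\QQ$ or $\FF_7$.

\subsection{KLR algebras}

Let $R_n$ be the affine KLR algebra of type $A^{(1)}_3$, with generators $e(\bj)$, $y_r$ and $\psi_r$, where $\bj$ runs over words of $n$ residues.
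The relations, the grading and the induction product $\circ$ are as in \cite[Section~3]{KMR}.
Duals are taken using the anti-involution $*$ that fixes the generators.
We recall two consequences of the relations.
\begin{enumerate}
\item If $j_r\ne j_{r+1}$, then $\psi_re(\bj)$ intertwines $y_r$ with $y_{r+1}$.
Moreover $\psi_r^2e(\bj)$ is $\pm(y_r-y_{r+1})e(\bj)$ if $j_r-j_{r+1}$ is odd, and $e(\bj)$ otherwise.
\item On a run of equal letters, the generators satisfy the nil-Hecke relations.
The elements $1+(y_r-y_{r+1})\psi_r$ generate a symmetric group permuting the $y$'s of the run.
If $w_0$ is its longest element, then
\begin{equation}\label{eq:nil}
\prod_{r<s}(y_r-y_s)\,\psi_{w_0}=\pm\sum_w\operatorname{sgn}(w)\,w .
\end{equation}
\end{enumerate}
For a word $\bj$ of the form $(j,j+1,j+2,\dots)$ or $(j,j-1,j-2,\dots)$ and $z\in\FF$, let $L(\bj,z)$ be the one-dimensional module on which $e(\bj)=1$, every $y_r=z$ and every $\psi_r=0$.

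\subsection{Specht modules and their graded decomposition numbers}\label{ss:specht}

The row Specht module $S^\kappa$ is the quotient of the induction product of the modules $L(\bj,0)$, one for each row of $\kappa$, by Garnir relations, each of which involves two adjacent rows.
The column Specht module $S(\kappa)$ is defined similarly using columns.
Up to a shift these two modules are dual, so they have the same composition factors.
The sign automorphism, which negates residues, takes $S^{\kappa'}$ to $S(\kappa)$.
See \cite[Sections~5, 7 and~8]{KMR} for these facts.

The theorem is stated for row Specht modules, and we shall work with the conjugate labels.
For $4$-regular $\kappa$, let $D(\kappa)$ be the head of $S(\kappa)$.
Put $L_t=D((t))=L(0123\,0123\cdots,0)$, and
\[
\nu=\lambda'=(12,5,4,2,1),\qquad \eta=(12,4,3,2,2,1).
\]
Thus $d_{\lambda,\mu}(v)=[S(\nu):L_{24}]^p_v$, where the superscript records the characteristic.
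We omit the subscript $v$ for ungraded multiplicities.
The partition $\eta$ is auxiliary.

For a $4$-regular partition $\kappa$ of $t$, let $A_\kappa(v)$ be the graded multiplicity of $L_t$ in the reduction modulo $7$ of the characteristic $0$ module $D(\kappa)$.
By \cite[Theorem~5.17]{BK2}, it has non-negative coefficients, it is invariant under $v\mapsto v^{-1}$, and
\begin{equation}\label{eq:adj}
[S(\kappa):L_t]^7_v=\sum_{\xi\trianglerighteq\kappa}[S(\kappa):D(\xi)]^0_v\,A_\xi(v)
\end{equation}
for every partition $\kappa$ of $t$.

The Jantzen sum formula \cite{JM} provides integers $J_{\kappa\xi}$ such that, for $4$-regular $\kappa\ne(t)$,
\begin{equation}\label{eq:jantzen}
[S(\kappa):L_t]^p=0\quad\Longleftrightarrow\quad\sum_{\xi\vartriangleright\kappa}J_{\kappa\xi}\,[S(\xi):L_t]^p=0 .
\end{equation}
These integers are the same for $p=0$ and $p=7$ when $t<28$, since then no hook length is divisible by $28$.

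\subsection{The Fock space}\label{ss:fock}

The Fock space has the partitions as a basis.
Represent $\kappa$ by beads at the positions $\kappa_j+5-j$, for $j\ge1$.
The divided power $F_i^{(k)}$ sums over all ways of moving $k$ beads from positions congruent to $i$ modulo $4$ to the next position up, which must be empty.
Each moved bead contributes a factor $v^{m-m'}$, where $m$ counts the higher unmoved beads congruent to $i$, and $m'$ counts the higher beads congruent to $i+1$ before the move.

The canonical basis vectors $G(\xi)$ are indexed by $4$-regular partitions.
Each is $\xi$ plus a $v\ZZ[v]$-combination of less dominant partitions, and $G(\xi)=\xi$ if $\xi$ is a $4$-core.
A combination of the $G(\xi)$ is \emph{bar-invariant} if its coefficients are fixed by $v\mapsto v^{-1}$, and the $F_i^{(k)}$ preserve this property \cite{LLT}.
By \cite{Ariki,BK2}, in characteristic $0$:
\begin{enumerate}
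\item $[S(\kappa):D(\xi)]^0_v$ is the coefficient of $\kappa$ in $G(\xi)$;
\item $G(\kappa)$ occurs in $F_iG(\xi)$ if and only if $D(\xi)$ is a composition factor of the $i$-restriction of $D(\kappa)$.
\end{enumerate}

\section{The counterexample by hand}

\subsection{Characteristic $0$}\label{ss:zero}

Let $\Omega$ be the set of partitions $\kappa$ such that $\sum_{j\ge k}\kappa_j$ is at most $12,8,5,3,1,0$ for $k=2,\dots,7$ respectively.
Its members of size $24$ are the partitions dominating $\eta$.
The complement of $\Omega$ is closed under adding nodes and under descending in the dominance order.
We may therefore discard partitions outside $\Omega$ at every step, and we write $\equiv$ for equality after doing so.

The \emph{tail} of $\kappa$ is $(\kappa_2,\kappa_3,\dots)$.
We record $\kappa\in\Omega$ by its second to fifth beads, with $\mathtt T=10$ and $\mathtt E=11$.
The sixth bead is at $-1$ or $0$, and in the latter case we append $\mathtt 0$.
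If $\kappa$ has size $t$, its first bead is at $t+4$ minus the size of its tail.
For example, $(t)=\cd{3210}$, and in size $24$ we have $\nu=\cd{8631}$ and $\eta=\cd{75320}$.

Using Table~\ref{tab}, define the following combination of partitions of $t$:
\[
g_t=\sum_{s\le t}c_s+\sum_{s\le t,\ 4\mid t-s}o_s .
\]
Also put
\[
u=\cd{8631}+v\cd{8532}+v\cd{7641}+v^2\cd{7542}+v^2\cd{76310}+v^3\cd{75320}.
\]

\begin{table}[ht]
\centering\small
\begin{tabular}{rll}
\toprule
$s$&$c_s$&$o_s$\\
\midrule
0&$\cd{3210}$&\\
4&&$v\cd{4210}$\\
5&&$v\cd{5210}$\\
6&&$v\cd{6210}$\\
7&$v\cd{6310}$&\\
8&&$v^2\cd{6410}$\\
9&&$v^2\cd{6510}$\\
10&&$v\cd{6320}+v^2\cd{6520}$\\
11&$v^2\cd{6530}$&$v\cd{7320}$\\
12&&$v\cd{8320}+v^2\cd{7420}+v^3\cd{6540}$\\
13&$v\cd{8321}+v\cd{7520}+v^2\cd{7421}$&$v^2\cd{6531}+v^3\cd{6541}$\\
14&&$v^2\cd{7620}+v^2\cd{6532}+v^3\cd{6542}$\\
15&&$v\cd{7530}+v^2\cd{7630}+v^2\cd{7431}+v^2\cd{7532}$\\
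16&$v^2\cd{7542}+v^3\cd{75320}$&$v\cd{8530}+(v+v^3)\cd{8421}$\\
&&$\quad{}+v^2(\cd{8520}+\cd{7540}+\cd{8630}+\cd{8431}+\cd{83210})$\\
&&$\quad{}+v^3(\cd{7640}+\cd{74210}+\cd{74310})$\\
17&$v^2\cd{8631}+v^2\cd{7650}+v^3\cd{7641}$&$v(\cd{7521}+\cd{9421}+\cd{9530})+(v+v^3)\cd{8531}$\\
&&$\quad{}+v^2(2\cd{8521}+\cd{9431}+\cd{7541}+\cd{93210})$\\
&&$\quad{}+v^3(\cd{75210}+\cd{75310})$\\
18&$v^2\cd{8631}+v\cd{9630}$&$v\cd{7621}+v\cd{T421}+2v^2\cd{8621}$\\
&$\quad{}+v^2\cd{9432}+v^3\cd{8532}$&$\quad{}+v^2\cd{T3210}+v^3\cd{76210}$\\
19&$v^2\cd{8631}+v\cd{8721}$&$v\cd{7631}$\\
&$\quad{}+v\cd{T431}+v^2\cd{76310}$&\\
\bottomrule
\end{tabular}
\caption{The terms of $g_t$, listed when they first appear. Entries not shown are zero.}\label{tab}
\end{table}

\begin{prop}\label{prop:llt}
Let $1\le t\le24$.
\begin{enumerate}
\item $G((t))\equiv g_t$.
\item If $\kappa\in\Omega$, $\kappa\ne(t)$ and $G(\kappa)$ occurs in $F_{t-1}G((t-1))$, then $\kappa$ is one of $\cd{7210}$, $\cd{9320}$, $\cd{T530}$, $\cd{E421}$, $\cd{8631}$.
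\item $G(\nu)\equiv u$, and $G(\nu)$ occurs in $F_3G((23))$.
\end{enumerate}
\end{prop}

\begin{proof}
Applying the bead rule to each term gives
\begin{equation}\label{eq:step}
F_{t-1}g_{t-1}\equiv g_t+h_t,
\end{equation}
where $h_t=0$ except in the following cases:
\begin{align*}
h_{11}&=\cd{7210}+v\cd{6310}+v^2\cd{7310},\\
h_{15}&=h_{11}+v\cd{7520}+v^2\cd{6530}+v^3\cd{7530},\\
h_{19}&=h_{15}+v\cd{8721}+v^2\cd{8631}+v^2\cd{7542},\\
h_{23}&=h_{19}+\cd{E421}+v(\cd{T431}+\cd{8721}+\cd{E3210})+v^2(\cd{8631}+\cd{76310}),\\
h_{17}&=\cd{9320}+v(\cd{8321}+\cd{7520})+v^2(\cd{9321}+\cd{7421}+\cd{9520})\\
&\qquad+v^3(\cd{7521}+\cd{9421})+v^4\cd{8521},\\
h_{21}&=h_{17}+v\cd{9630}+v^2(\cd{8631}+\cd{7650})+v^3\cd{7641},\\
h_{18}&=h_{20}=h_{24}=u,\\
h_{22}&=u+\cd{T530}+v(\cd{9630}+\cd{T431})+v^2(\cd{9432}+\cd{8631})+v^3\cd{8532}.
\end{align*}
Here every symbol in the formula for $h_t$ is read in size $t$.

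The check of \eqref{eq:step} is largely periodic.
The first bead moves only in the terms of the $c_s$, and this move reproduces them.
Every other move recurs four steps later with the same coefficient, so it need only be calculated once; the only new moves of an old term are those that the first bead previously blocked.
For instance, at $t=24$ the terms of $g_{23}$ with tail of size $11$ give
\begin{align*}
F_3\bigl(v\cd{7631}\bigr)&\equiv\cd{8631}+v\cd{7641}+v^2\cd{76310},\\
F_3\bigl(v^2\cd{7532}\bigr)&\equiv v\cd{8532}+v^2\cd{7542}+v^3\cd{75320},
\end{align*}
whose sum is $u$.
The remaining moves in the tail give $o_4+o_8+o_{12}+o_{16}$, just as at $t=16$.

We now prove (i) by induction, starting from $g_0=G(\varnothing)$.
We first check that $h_t$ is congruent to a bar-invariant vector.
The three partitions written as $|\cdots\rangle$ below are $4$-cores, given by their first five beads.
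\begin{itemize}
\item For $t=11,15,19$, the vector $F_0^{(2)}F_3^{(2)}g_{t-8}$ consists of the first one, two or four terms of
\[
\cd{5210}+v\cd{6510}+v\cd{8521}+v^2\cd{6541}.
\]
Applying $F_2^{(2)}F_1^{(2)}$ gives $h_t$.

\item For $t=23$, the terms of $F_0^{(2)}F_3^{(2)}g_{15}-(v+v^{-1})F_0^{(3)}|12,8,4,2,0\rangle$ with first bead at least $13$ are
\[
\cd{5210}+v\cd{6510}+2v\cd{8521}+v^2\cd{6541}+\cd{9421}+v\cd{93210}+v^2\cd{75210}.
\]
Applying $F_2^{(2)}F_1^{(2)}$ gives $h_{23}$, and takes the other terms outside $\Omega$.

\item For $t=17,21$, the vector $F_2^{(2)}F_1^{(2)}g_{t-8}$ is $\cd{7320}$ or $\cd{7320}+v\cd{7630}$ respectively.
Applying $F_0^{(2)}F_3^{(2)}$ gives $h_t$.

\item In size $18$ we have $u\equiv F_1^{(2)}F_3|9,7,5,3,1\rangle$, and $F_t$ takes $u$ in size $t$ to $u$ in size $t+1$.
Finally, $h_{22}-u\equiv F_1^{(2)}F_0^{(3)}|12,8,4,3,0\rangle$.
\end{itemize}
By \eqref{eq:step}, $g_t$ is also congruent to a bar-invariant vector.
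By unitriangularity, a bar-invariant vector whose coefficients $f_\kappa(v)$, for $\kappa\in\Omega$, lie in $\ZZ[v]$ is congruent to $\sum_\kappa f_\kappa(0)G(\kappa)$.
Applied to $g_t$ this gives (i), and applied to $h_t$ it gives (ii) and (iii).
\end{proof}

The term $v^2\cd{8631}$ appears three times in Table~\ref{tab}.
Reading off also the coefficients of $\cd{75320}$ in $g_{24}$ and $u$, we obtain
\begin{equation}\label{eq:zero}
[S(\nu):L_{24}]^0_v=3v^2,\qquad [S(\eta):L_{24}]^0_v=[S(\eta):D(\nu)]^0_v=v^3 .
\end{equation}

\subsection{Reduction to one entry of the adjustment matrix}

\begin{lem}\label{lem:one}
We have $[S(\nu):L_{24}]^7_v=3v^2+A_\nu(v)$.
\end{lem}

\begin{proof}
Obtain $\Omega'$ from $\Omega$ by deleting the partitions whose tail has size $12$ and is dominated by $(5,4,2,1)$.
This set is closed under removing nodes and under ascending in the dominance order, and it contains every $\xi\vartriangleright\nu$.
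By \eqref{eq:adj} and \eqref{eq:zero}, it suffices to show that $A_\kappa=0$ for every $4$-regular $\kappa\in\Omega'$ of size $t\le24$ other than $(t)$.

Take a counterexample with $t$ minimal, and then with $\kappa$ maximal.
The composition factors of the $(t-1)$-restriction of $D(\kappa)$ have labels in $\Omega'$, and one of them contains $L_{t-1}$ after reduction modulo $7$.
By minimality of $t$, that factor is $L_{t-1}$ itself.
So $G(\kappa)$ occurs in $F_{t-1}G((t-1))$, and $\kappa$ is one of the first four partitions in Proposition~\ref{prop:llt}(ii).

None of these appears in Table~\ref{tab}, so $[S(\kappa):L_t]^0=0$.
By maximality of $\kappa$ and \eqref{eq:adj}, the sum in \eqref{eq:jantzen} is the same in both characteristics.
Hence $[S(\kappa):L_t]^7=0$, contradicting $A_\kappa\ne0$.
\end{proof}

\subsection{Fourteen shuffles}

Let $\bi=(0123)^6$ be the word of $L_{24}$, and let $B$ be the degree zero part of $e(\bi)R_{24}e(\bi)$.
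This is a finite-dimensional algebra.
For $a,b,c,d\in\FF$, define
\[
N(a,b,c,d)=L\bigl((0123)^3,0\bigr)\circ L(32103,a)\circ L(0321,b)\circ L(10,c)\circ L(2,d).
\]
The five words are the residues of the first row of $\eta$ and of the columns of its tail.
In this subsection we choose $0,a,b,c,d$ to be distinct, and call them \emph{colours}.
We study the $B$-module
\[
V=e(\bi)N(a,b,c,d).
\]

A \emph{shuffle} is a sequence $P=(P_1,\dots,P_{24})$ in which these colours occur $12,5,4,2,1$ times respectively.
Its word is obtained by writing each of the five words, in order, in the positions of its colour.
The usual basis of the induced module is indexed by shuffles, and $y_r$ acts on it triangularly with diagonal entries $P_r$.
There is therefore a basis of simultaneous eigenvectors $x_P$, where $y_rx_P=P_rx_P$ and $x_P$ lies in the weight space given by the word of $P$.

If $P_r=P_{r+1}$, then the letters in these two positions differ, so $\psi_rx_P$ has the same eigenvalues as $x_P$ but a different word.
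Hence
\begin{equation}\label{eq:kill}
\psi_rx_P=0\quad\text{if }P_r=P_{r+1}.
\end{equation}

\begin{lem}\label{lem:dual}
The $B$-module $V$ is self-dual.
\end{lem}

\begin{proof}
Suppose that $P_r\ne P_{r+1}$, and let $Q$ be obtained by exchanging these two colours.
Then $x_P$ is sent to a non-zero multiple of $x_Q$ by $\psi_r$ if the two letters differ, and by $1+(y_r-y_{r+1})\psi_r$ if they agree.
So $N(a,b,c,d)$ is simple.
Its dual has the same eigenvalues and words, and so also satisfies \eqref{eq:kill}.
Frobenius reciprocity now gives a non-zero map from $N(a,b,c,d)$ to its dual, which must be an isomorphism.
\end{proof}

\begin{lem}\label{lem:count}
There are $14$ shuffles with word $\bi$.
In each, the positions of non-zero colour form three \emph{bricks} of four consecutive positions, as follows.
\[
\begin{array}{ccccc}
\text{type}&\text{letters}&\text{colours}&\text{starting positions}&\text{range}\\\hline
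\mathrm{I}&3012,\ 3012,\ 0123&abca,\ bcab,\ abda&4j,\ 4k,\ 4l+1&1\le j<k<l\le5\\
\mathrm{II}&3012,\ 1230,\ 2301&abca,\ adba,\ bacb&4j,\ 4k+2,\ 4l+3&1\le j<k<l\le4
\end{array}
\]
\end{lem}

\begin{proof}
The positions of colour $0$ spell $(0123)^3$, so every maximal run of other positions has length divisible by $4$.
These runs can thus be cut into three bricks.

The other four words are decreasing.
So a colour can be repeated within a brick only by occupying exactly its first and last positions.
Colour $a$ has five letters and needs at least two repetitions, and colour $b$ needs at least one.
Hence both colours occur in every brick, $b$ is repeated in one brick, and $a$ in the other two.

If $b$ were repeated in the first brick, both $a$ and $b$ would need its letter $3$.
Repeating $b$ in the second brick splits the two words as $32|1|03$ and $0|32|1$.
Repeating it in the third splits them as $32|10|3$ and $0|3|21$.
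In each case this determines the letters of the bricks, and the three remaining letters have a unique colouring.
These are types I and II.
The starting positions follow since the letter in position $r$ is $r-1$, and the total is $\binom53+\binom43=14$.
\end{proof}

We denote these shuffles by $\mathrm I(j,k,l)$ and $\mathrm{II}(j,k,l)$.

\begin{prop}\label{prop:perm}
After rescaling the $x_P$, the image of $B$ in $\operatorname{End}(V)$ contains all $14\times14$ permutation matrices.
\end{prop}

\begin{proof}
\emph{The operators.}
Divide an interval of positions into an ordered list of groups, each consisting of positions congruent modulo $4$.
Assume that the list keeps congruent positions in their original order.
Let $\psi$ be the product of generators $\psi_r$ along a reduced expression that rearranges the interval into the listed order.
Let $\partial$ be the product of the elements $\psi_{w_0}$ of the groups, which are now runs of equal letters.
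Put
\[
\theta=\psi^*\partial\psi\,e(\bi),\qquad
\Delta=\prod_{\substack{r<s\text{ inverted}\\ s-r\text{ odd}}}(y_r-y_s),\qquad
\Pi=\prod_{\substack{r<s\\ \text{in one group}}}(y_r-y_s).
\]
Then $\psi^*\psi e(\bi)=\pm\Delta e(\bi)$, and $\theta\in B$ if $\Delta$ and $\Pi$ have equally many factors.

Consider the matrix of $\theta$ on $V$.
Both $\psi$ and $\psi^*$ take basis vectors to multiples of basis vectors.
If $\Delta(P)=0$, they cross two strands of the same colour, so the row and column of $P$ vanish by \eqref{eq:kill}.
Since $\partial$ commutes with polynomials symmetric in each group, $\theta$ links only shuffles that differ by permutations within the groups.
On such a class of shuffles with $\Pi\ne0$, equation \eqref{eq:nil} shows that $\theta$ has rank at most one and diagonal entries $\pm\Delta(P)/\Pi(P)$.
The sign does not depend on $P$, and we absorb it into $\theta$.

In the two cases below, the shuffles with $\Delta(P)\ne0$ fall into linked pairs, and satisfy $\Delta(P)=\Pi(P)$.
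On each pair, $\theta$ is then a $2\times2$ matrix of rank one with both diagonal entries $1$.
So $1-\theta$ exchanges the two lines $\FF x_P$ of each pair, and fixes every other $x_P$.

\smallskip
\emph{Moving a brick.}
Take any eight consecutive positions, renumber them $1,\dots,8$, and use the groups $\{1,5\},\{2,6\},\{3,7\},\{4,8\}$.
Then
\[
\Delta=(y_2-y_5)(y_3-y_6)(y_4-y_7)(y_4-y_5).
\]
Suppose that $\Delta(P)\ne0$.
Positions $4$ and $5$ do not both have colour $0$.
Nor do they lie in one brick, since the two ends of a brick have the same colour.
So one half of the interval is a brick.
If the other half met another brick, then $P$ would contain one of
\[
abca\,bcab,\qquad bcab\,0\,abda,\qquad abca\,00\,adba,\qquad adba\,0\,bacb,
\]
with the later brick starting at position $5$, $6$ or $7$.
In each pattern the later brick starts with the colour found three places before it, which would give $\Delta(P)=0$.

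Thus the interval reads $\alpha\beta\gamma\alpha\,0000$ or $0000\,\alpha\beta\gamma\alpha$.
These form a linked pair, and $\Delta=\Pi=\alpha^2\beta\gamma$ on both.
The resulting operators $1-\theta$ move a brick by four places, changing one of $j,k,l$ by $1$.
They connect all shuffles of a given type.

\smallskip
\emph{Changing the type.}
Now use the groups $\{8,12\},\{10\},\{9,13,17\},\{11,15\},\{16\},\{14,18\}$.
Then
\[
\Delta=(y_9-y_{10})(y_9-y_{12})(y_{11}-y_{12})(y_{14}-y_{15})(y_{14}-y_{17})(y_{16}-y_{17}).
\]
If $\Delta(P)\ne0$, the bricks meet both $\{9,10\}$ and $\{14,15\}$, so $(j,k,l)$ is $(1,2,3)$ or $(2,3,l)$.
The latter is impossible, as it gives $P_9=P_{12}$ in type I and $P_{14}=P_{17}$ in type II.
This leaves $\mathrm I(1,2,3)$ and $\mathrm{II}(1,2,3)$.
They agree outside positions $8,\dots,18$, where they read
\[
bcab\,0\,abda\,00\qquad\text{and}\qquad 00\,adba\,0\,bacb .
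\]
They form a linked pair, and $\Delta=\Pi=ab^2c(c-a)(b-d)$ on both.

\smallskip
\emph{The group generated.}
The operators $1-\theta$ generate a group $\Gamma$ that permutes the $14$ lines transitively.
Write $P\sim Q$ if $P=Q$, or if $\Gamma$ contains an involution exchanging the lines of $P$ and $Q$ and fixing the other basis vectors.
Conjugation shows that this is a $\Gamma$-invariant equivalence relation.

Only two generators move $O=\mathrm I(1,2,3)$: the change of type, and the brick move on positions $13,\dots,20$.
Each has just one pair, since $O$ is the only shuffle with a brick starting at $13$.
Every generator therefore preserves the equivalence class of $O$, so this class contains all $14$ shuffles.
For each $P\ne O$, choose an involution witnessing $O\sim P$ and rescale $x_P$ to be the image of $x_O$.
These $13$ transpositions generate $\mathfrak S_{14}$.
\end{proof}

\subsection{Proof of the theorem}

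The value in characteristic $0$ is given by \eqref{eq:zero}.
By Lemma~\ref{lem:one}, it remains to show that $A_\nu(v)=1$.
Write $L=L_{24}$, and let $N$ be the graded module $N(0,0,0,0)$.

The $B$-modules $e(\bi)N$ and $V$ have the same composition factors.
Indeed, an idempotent of $B$ acts on $N(a,b,c,d)$ by an idempotent matrix whose entries are polynomials in $a,b,c,d$, so its rank is constant.
Moreover, if $\pi\in B$ is a primitive idempotent with $\pi L\ne0$, then $R_{24}\pi$ is the graded projective cover of $L$.
Thus, over either field,
\begin{equation}\label{eq:NV}
[N:L]=\dim\pi N=\dim\pi V=[V:L]_B .
\end{equation}
By Proposition~\ref{prop:perm}, the only possible proper non-zero $B$-submodules of $V$ are the line $U$ spanned by $\sum_Px_P$ and the hyperplane $W$ of vectors with coordinate sum zero.

First take $\FF=\QQ$.
By the presentations in Section~\ref{ss:specht}, $S^\eta$ is a quotient of $L((0123)^3,0)\circ S^{(4,3,2,2,1)}$, where the first node of $(4,3,2,2,1)$ has residue $3$.
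The second factor has the same composition factors as the corresponding column Specht module, which is a quotient of the product of its columns.
So every composition factor of $S(\eta)$ occurs in $N$.
In particular $L$ and $D(\nu)$ occur, by \eqref{eq:zero}.

We have $e(\bi)D(\nu)\ne0$, because the $3$-restriction of $D(\nu)$ contains $L_{23}$ by Proposition~\ref{prop:llt}(iii).
On the other hand $U\not\subset W$, so $V$ has length at most $2$.
Hence $L$ and $D(\nu)$ each occur once in $N$, and $e(\bi)$ kills every other composition factor.
Since $N$ is defined over $\ZZ$, reduction modulo $7$ gives
\begin{equation}\label{eq:plus}
[N:L]^7=1+A_\nu(1).
\end{equation}

Now take $\FF=\FF_7$.
Since $7$ divides $14$, we have a chain $0\subset U\subset W\subset V$, with quotients of dimensions $1$, $12$ and $1$.
By \eqref{eq:NV} and \eqref{eq:plus}, $L$ is a composition factor of $V$.
So either $U$ is a submodule isomorphic to $L$, or $W$ is a submodule with $V/W\cong L$.
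By Lemma~\ref{lem:dual}, each of these implies the other.
The remaining factor $W/U$ is simple of dimension $12$, so $[V:L]_B=2$.

Therefore $A_\nu(1)=1$.
As $A_\nu(v)$ has non-negative integer coefficients and is invariant under $v\mapsto v^{-1}$, it equals $1$.
Thus $d_{\lambda,\mu}(v)=3v^2+1$ in characteristic $7$. \qed

\begin{rmk}\leavevmode
\begin{enumerate}
\item The sum-zero sublattice of $\ZZ^{14}$ is the root lattice of type $A_{13}$.
Its rank $13$ and determinant $14$ agree with the elementary divisors computed in \cite{Speyer}.
The Cartan matrix of type $A_{13}$ also appears in \cite[Section~4H]{GLTV}.

\item If $(0123)^3$ is replaced by $(0123)^{w-3}$, the count in Lemma~\ref{lem:count} becomes
\[
\binom{w-1}3+\binom{w-2}3=\frac{(w-2)(w-3)(2w-5)}6 .
\]
This suggests counterexamples of weight $w$ whenever $p=2w-5$ is a prime greater than $5$.
Mathas has proposed a family with these weights, as reported in \cite[Remark~1D.2]{GLTV}.
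We have not extended Proposition~\ref{prop:llt} beyond $t=24$, and make no claim for $w>6$.
\end{enumerate}
\end{rmk}

\end{document}
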